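\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\OO}{\mathbb O}
\newcommand{\MM}{\mathsf M}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\HH}{HH}
\numberwithin{equation}{section}

\begin{document}

\title[Simple modules for modular Lie superalgebras]
{Maximal dimensions of simple modules\\ for modular Lie superalgebras}
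\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a finite-dimensional Lie superalgebra over an algebraically
closed field of odd characteristic, and let $r$ be the generic rank of the
symmetric forms $\chi([-,-])$ on its odd part. We prove that the largest
dimension of a simple $\g$-supermodule is $2^{\lceil r/2\rceil}$ times the
largest dimension of a simple module over the even part $\g_\oa$.

Hence Shu's super version of the first Kac--Weisfeiler conjecture holds for a
restricted $\g$ exactly when the classical conjecture holds for $\g_\oa$.
This proves Shu's conjecture, with no condition on the odd part, in every case
where the classical one is known. We also show that, for each $p$-character,
$\g$ and $\g_\oa$ have equally many simple modules up to parity change.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

In positive characteristic, the simple modules over a finite-dimensional Lie
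algebra or superalgebra $\g$ have bounded dimension. The largest dimension
$\MM(\g)$ is one of the basic invariants of $\g$, and its study goes back to
Zassenhaus \cite{Za}.

For a restricted Lie algebra $\mf a$ over an algebraically closed field of
characteristic $p$, the first Kac--Weisfeiler conjecture \cite{WK} predicts
that
\begin{equation}\label{KW}
\MM(\mf a)=p^{(\dim\mf a-\ind\mf a)/2},
\end{equation}
where $\ind\mf a$ is the least dimension of a coadjoint stabilizer. It was
proved in \cite{WK} for completely solvable algebras. Premet and Skryabin
\cite{PS} obtained the inequality $\geq$ in general, and equality when some
stabilizer is toral. Martin, Stewart and Topley \cite{MST} treated large
characteristics, and a recent preprint of Shi \cite{Shi} covers all
$p>\dim\mf a$. Formula \eqref{KW} can fail for non-restricted algebras, see
\cite{To}.

The corresponding theory for restricted Lie superalgebras
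$\g=\g_\oa\oplus\g_\ob$, with $p>2$, was initiated by Wang and Zhao
\cite{WZ,Zh}. For $\chi\in\g_\oa^*$, let $b_0(\chi)$ and $b_1(\chi)$ be the
ranks of the form $\chi([-,-])$ on $\g_\oa$ and on $\g_\ob$. Shu asked for the
value of $\MM(\g)$ for an arbitrary $\g$ \cite[Question~1.2]{Shu}. For
restricted $\g$, he conjectured \cite[Conjecture~2.3]{Shu} that
\begin{equation}\label{SKW}
\MM(\g)=\max_{\chi\in\g_\oa^*}\;p^{b_0(\chi)/2}\,2^{\lceil b_1(\chi)/2\rceil}.
\end{equation}
Here $\lceil-\rceil$ means rounding up, which is written $\lfloor-\rfloor$ in
\cite{Shu}. He verified \eqref{SKW} for completely solvable superalgebras and,
under some restrictions on $p$, for basic classical ones. The periplectic and
queer series were treated by Ren, Shu, Yang and Zhang \cite{RSYZ}. These
proofs use induction from Borel or polarizing subalgebras, which a general
$\g$ need not have.

The aim of this paper is to determine the contribution of the odd part
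completely. With $r:=\max_\chi b_1(\chi)$, we prove that
\begin{equation}\label{main}
\MM(\g)=2^{\lceil r/2\rceil}\,\MM(\g_\oa)
\end{equation}
for every finite-dimensional Lie superalgebra $\g$, restricted or not, and
every odd $p$. Therefore \eqref{SKW} holds for a restricted $\g$ if and only if
\eqref{KW} holds for $\g_\oa$. We do not prove \eqref{KW}, which is the case
$\g_\ob=0$ of Shu's conjecture. Our result is that this case implies all the
others.

The method comes from the work of Chen and Mazorchuk \cite{CM} on category
$\mathcal O$ in characteristic zero. They compare homological invariants of
$\g$ and $\g_\oa$ through induction and restriction, and they detect infinite
projective dimension by the associated variety of Duflo and Serganova, see
\cite[Subsections~5.1 and 5.5]{CM} and the earlier papers \cite{DS,CS}. For
$\mf{pe}(n)$, they show that an odd root without an opposite forces infinite
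projective dimension at \emph{every} highest weight, however generic
\cite[Subsection~6.2]{CM}.

For a general $\g$, we let the radical of the form $\chi([-,-])$ on $\g_\ob$
play the role of the unpaired roots. The generic reduced enveloping algebra
of $\g$ is a deformation of the Clifford algebra of a form of rank $r$. The
difficulty in \eqref{main} is that a degenerate form may gain rank under
deformation. We use associated varieties to show that projective resolutions
grow too fast for this to happen.

The paper is arranged as follows. Section~\ref{s2} fixes notation and reduces
\eqref{main} to the restricted case.

In Section~\ref{s3} we bound from below the growth of extensions over the
generic reduced enveloping algebra.

In Section~\ref{s4} we compare this with an upper bound coming from Clifford
algebras, and so describe the semisimple quotient of the generic algebra.

Section~\ref{s5} contains the main results. Theorem~\ref{thm:main} is formula
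\eqref{main}, Corollary~\ref{cor:shu} is the application to Shu's conjecture,
and Theorem~\ref{thm:count} counts simple supermodules for every
$p$-character. Examples are given in Section~\ref{s6}.

\section{Preliminaries}\label{s2}

We work over an algebraically closed field $k$ of characteristic $p>2$. Let
$\g=\g_\oa\oplus\g_\ob$ be a finite-dimensional Lie superalgebra. For $p=3$,
the identity $[y,[y,y]]=0$ for odd $y$ is part of the definition, so that the
PBW theorem holds.

In an associative superalgebra, $[-,-]$ is the supercommutator and $\sigma$ is
the parity automorphism. Tensor products of superalgebras follow the sign
rule. Radicals and $\Ext$ groups refer to the underlying ungraded algebras and
modules. The Clifford algebra of a symmetric form $\beta$ has odd generators
and relations $ww'+w'w=\beta(w,w')$. Its \emph{corank} is the dimension of the
radical of $\beta$. The \emph{degree} of a simple algebra is the square root
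of its dimension over its centre.

\subsection{The odd form}

For $\chi\in\g_\oa^*$, let $B_\chi(y,y'):=\chi([y,y'])$ be the corresponding
symmetric form on $\g_\ob$, and let $V_\chi$ be its radical. We set
\[
m:=\dim\g_\oa,\qquad r=r(\g):=\max_\chi\operatorname{rank}B_\chi,\qquad
s:=\dim\g_\ob-r.
\]
The forms $\chi$ with $\operatorname{rank}B_\chi=r$ make up a dense open
subset $\Omega\subseteq\g_\oa^*$. Over $\Omega$, the spaces $V_\chi$ form a
vector bundle of rank $s$.

We give $U:=U(\g)$ its standard filtration, in which $\g$ has degree one. Then
$\gr U=S(\g)=S(\g_\oa)\otimes\Lambda(\g_\ob)$. The leading symbol of $u\in U$
is denoted by $\gr(u)$, with $\gr(0)=0$. Evaluation at $\chi$ means the algebra
map $S(\g)\to k$ which extends $\chi$ and kills $\g_\ob$.

\subsection{Restricted Lie superalgebras}

The superalgebra $\g$ is \emph{restricted} if $\g_\oa$ is a restricted Lie
algebra and $\g_\ob$ is a restricted $\g_\oa$-module. In this case, fix bases
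$e_1,\dots,e_m$ of $\g_\oa$ and $y_1,\dots,y_{r+s}$ of $\g_\ob$. The elements
$z_i:=e_i^p-e_i^{[p]}$ generate a central polynomial subalgebra $Z$ of $U$,
and $U$ is free over $Z$ with basis
\begin{equation}\label{PBW}
e_1^{a_1}\cdots e_m^{a_m}\,y_1^{b_1}\cdots y_{r+s}^{b_{r+s}},\qquad
0\leq a_i<p,\quad b_j\in\{0,1\}.
\end{equation}
In particular, simple supermodules are finite-dimensional. The reduced
enveloping algebra $U_\chi(\g)$ is the quotient of $U$ by the relations
$z_i=\chi(e_i)^p$.

The next lemma is a form of the standard construction of $p$-envelopes.

\begin{lem}\label{lem:env}
For any $\g$, there is a finite-dimensional restricted Lie superalgebra
$\g'$ such that $r(\g')=r(\g)$, $\MM(\g')=\MM(\g)$ and
$\MM(\g'_\oa)=\MM(\g_\oa)$.
\end{lem}

\begin{proof}
Let $\mf p\subseteq U(\g_\oa)$ be the span of all $a^{p^i}$ with $a\in\g_\oa$
and $i\geq0$. We have $[\mf p,\g]\subseteq\g$ and
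$[\mf p,\mf p]\subseteq\g_\oa$. By Jacobson's formula, $\mf p$ is closed under
$p$-th powers. Choose $c_1,\dots,c_l\in\mf p$ whose images span the image of
$\mf p$ in $\End_k(\g)$. For even central variables $t_1,\dots,t_l$, consider
the Lie subsuperalgebra
\[
\g':=\g\oplus\bigoplus_{j}k(c_j+t_j)\subseteq U(\g)[t_1,\dots,t_l].
\]
The ordered monomials in the $c_j+t_j$ form a $U(\g)$-basis of
$U(\g)[t_1,\dots,t_l]$, and likewise over $U(\g_\oa)$. By the PBW theorem,
\[
U(\g')\cong U(\g)[t_1,\dots,t_l],\qquad
U(\g'_\oa)\cong U(\g_\oa)[t_1,\dots,t_l].
\]
For $a\in\g'_\oa$, there is $b\in\g'_\oa$ such that the derivations
$(\ad a)^p$ and $\ad b$ agree on $\g$. Both kill the $t_j$, so they agree on
$\g'$. Prescribing such elements $b$ on a basis of $\g'_\oa$ gives a
restricted structure on $\g'$, by \cite[Section~V.7]{Ja}.

The $t_j$ act by scalars on simple supermodules, which gives the claims about
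$\MM$. Finally, $r(\g')=r(\g)$ because $\g'_\ob=\g_\ob$ and every form on
$\g_\oa$ extends to $\g'_\oa$.
\end{proof}

\emph{From now until the end of Subsection~\ref{s51}, we assume that $\g$ is
restricted.}

\subsection{The generic fibre}

Let $K$ be the fraction field of $Z$, and set
\[
D:=K\otimes_ZU(\g_\oa),\qquad Q:=K\otimes_ZU,\qquad \ov Q:=Q/\rad Q.
\]
Since $U(\g_\oa)$ is a domain, $D$ is a division algebra of dimension $p^m$
over $K$. Let $\ov U$ be the image of $U$ in $\ov Q$. It is a superalgebra
without $Z$-torsion, and $K\otimes_Z\ov U=\ov Q$. The kernel of $U\to\ov U$ is
nilpotent, so $U$ and $\ov U$ have the same simple supermodules.

We recall some standard facts, cf.\ \cite[Chapter~13]{MR}.

\begin{lem}\label{lem:PI}
Let $R\neq0$ be a $Z$-algebra which is finitely generated and torsion-free as
a $Z$-module. Assume that $K\otimes_ZR$ is semisimple. Then there is a non-zero
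$f\in Z$ with the following properties.
\begin{itemize}
\item[(1)] The ring $R[f^{-1}]$ has finite global dimension.
\item[(2)] Suppose that all simple factors of $K\otimes_ZR$ have degree $d$.
Then $d$ is the largest dimension of a simple $R$-module, and every simple
module not killed by $f$ has dimension $d$.
\end{itemize}
\end{lem}

\begin{proof}
The algebra $K\otimes_ZR$ is Azumaya over its centre. Hence so is $R[f^{-1}]$
for a suitable $f$. The centre of $R$ is reduced and finite over $Z$, so its
singular locus maps to a proper closed subset of $\operatorname{Spec}Z$. We may
therefore assume that the centre of $R[f^{-1}]$ is regular. This gives (1).

In case (2), $R[f^{-1}]$ is Azumaya of rank $d^2$, so its simple modules have
dimension $d$. Moreover, $R$ satisfies the standard identity of degree $2d$,
so no simple $R$-module has larger dimension.
\end{proof}

\subsection{Associated varieties and cohomology}\label{s24}

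Let $N$ be a $\g$-supermodule and let $x\in\g_\ob$ satisfy $[x,x]=0$. Following
\cite{DS}, we write $N_x$ for the homology of the square-zero operator $x$ on
$N$. The associated variety of $N$ consists of those $x$ for which $N_x\neq0$.
We shall need the finer information carried by the $Z$-module structure of
$N_x$.

We use the following facts from \cite[Section~2.1]{DK}. The Koszul complex
$Y_\bullet(\g)$ is a resolution of $k$ by free $U$-supermodules, functorial in
$\g$. The cochain algebra $\Hom_U(Y_\bullet(\g),k)$ is
$\Lambda(\g_\oa^*)\otimes S(\g_\ob^*)$, with $\g^*$ in degree one, and $\ell^p$
is a cocycle for each $\ell\in\g_\ob^*$. The complex $Y_\bullet(\g)\otimes N$ is
a projective resolution of $N$.

Call $P\in S^i(\g_\ob^*)$ \emph{admissible} if it is a product of $2p$-th
powers of linear forms. Then $P\otimes\mathrm{id}_N$ is an even cocycle, and
it defines a class $[P]\in\Ext^i_U(N,N)$.

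\begin{lem}\label{lem:res}
Let $P_\alpha$ be finitely many admissible polynomials of the same degree
$i>0$. Suppose that $\sum_\alpha z_\alpha[P_\alpha]=0$ in $\Ext^i_U(N,N)$,
where $z_\alpha\in Z$. Then $z(x):=\sum_\alpha P_\alpha(x)z_\alpha$ annihilates
$N_x$ for every non-zero $x\in\g_\ob$ with $[x,x]=0$.
\end{lem}

\begin{proof}
The module $Y_j(kx)$ is free over $k[x]/(x^2)$ on a generator $\gamma_j$ of
parity $j$, and the differential sends $\gamma_j$ to $x\gamma_{j-1}$. Restrict
the coboundary $\sum_\alpha z_\alpha(P_\alpha\otimes\mathrm{id}_N)$ to
$Y_\bullet(kx)\otimes N$. Up to a non-zero scalar, it sends $\gamma_i\otimes v$
to $z(x)v$. Hence there is a $k[x]/(x^2)$-linear map
$\varphi\colon Y_{i-1}(kx)\otimes N\to N$ with
$z(x)v=\varphi(x\gamma_{i-1}\otimes v)$.

Put $h(v):=\varphi(\gamma_{i-1}\otimes v)$. Since $\gamma_{i-1}$ is odd, we
have
$x\gamma_{i-1}\otimes v=x(\gamma_{i-1}\otimes v)+\gamma_{i-1}\otimes xv$. Thus
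$z(x)v=xh(v)+h(xv)$, and the claim follows.
\end{proof}

\section{Associated varieties and growth of extensions}\label{s3}

This section proves the following quantitative analogue of the infiniteness
results in \cite[Subsections~5.5 and 6.2]{CM}.

\begin{prop}\label{prop:growth}
If $s\geq1$, then $\dim_K\Ext^i_Q(\ov Q,\ov Q)$ is not $O(i^{s-2})$ as
$i\to\infty$.
\end{prop}

For $s=1$, this says that $\ov Q$ has infinite projective dimension over $Q$.
The proof needs three lemmas.

\subsection{The radical of the odd form in families}

Part (2) of the first lemma is the odd counterpart of the theorem of Duflo and
Vergne \cite{DV} that generic stabilizers are abelian.

\begin{lem}\label{lem:family}
Let $R$ be a commutative local $k$-algebra with residue field $k$. Let
$\wt\chi\in R\otimes\g_\oa^*$ reduce to a point of $\Omega$, and let
$V_{\wt\chi}\subseteq R\otimes\g_\ob$ be the radical of $B_{\wt\chi}$.
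\begin{itemize}
\item[(1)] The $R$-module $V_{\wt\chi}$ is free of rank $s$. For each proper
ideal $I$ of $R$, it maps onto the radical of the reduced form over $R/I$.
\item[(2)] We have $[v,v]=0$ for all $v\in V_{\wt\chi}$.
\end{itemize}
\end{lem}

\begin{proof}
The matrix of $B_{\wt\chi}$ has an invertible minor of size $r$. Its minors of
size $r+1$ vanish, since they vanish as polynomials on $\g_\oa^*$. Row and
column operations therefore bring it to the form $\mathrm{diag}(1_r,0_s)$.
This gives (1).

Let $\lambda\in\g_\oa^*$ and apply (1) to $\wt\chi+u\lambda$ over
$R[u]/(u^2)$. We find that $v$ lifts to an element $v+uv'$ of the radical.
Then
\[
0=(\wt\chi+u\lambda)([v+uv',v])=u\,\lambda([v,v]).
\]
As $\lambda$ is arbitrary, (2) follows.
\end{proof}

In particular, $x^2=0$ in $U$ whenever $\chi\in\Omega$ and $x\in V_\chi$.

\subsection{Symbols of boundaries}

In characteristic zero, the next lemma would follow at once from
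symmetrization. In characteristic $p$, the homology of $S(\g)$ has extra
classes, familiar from the work of Cohen, Moore and Neisendorfer \cite{CMN}.
We use the assumption $\chi\in\Omega$ to lift them to $U$.

\begin{lem}\label{lem:symbol}
Let $\chi\in\Omega$ and $x\in V_\chi$. Then $\gr(v)$ vanishes at $\chi$ for
every $v\in[x,U]$.
\end{lem}

\begin{proof}
The odd derivation $\partial:=[x,-]$ of $U$ has square zero and preserves the
filtration. It induces a differential $\partial$ on $S(\g)$. We first show that
\begin{equation}\label{strict}
\text{every non-zero cycle in $S^j(\g)$ is the symbol of a cycle in $U$.}
\end{equation}
The symbols of cycles span a graded subalgebra of $S(\g)$ which contains all
boundaries. So it suffices to lift a set of algebra generators of the homology
of $S(\g)$.

As a complex, $\g$ is a direct sum of a subspace $H$ with $\partial H=0$ and of
planes with bases $a,\partial a$, where $a$ is homogeneous. If $a$ is odd, the
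symmetric superalgebra of such a plane has homology $k$. If $a$ is even, it is
$k[a]\otimes\Lambda(\partial a)$, and its homology is generated by $a^p$ and
$a^{p-1}\partial a$. By the K\"unneth formula, we have to lift the elements of
$H$, and the elements $a^p$ and $a^{p-1}\partial a$ for even $a$. The elements
of $H$ are cycles in $U$, and $a^p$ lifts to the central element
$a^p-a^{[p]}$.

To lift $a^{p-1}\partial a$, set
\[
x_j:=\frac{(\ad a)^j(x)}{j!}\quad(0\leq j<p),\qquad
X:=\sum_{j<p}t^jx_j,\qquad T:=\sum_{j<p}\frac{t^ja^j}{j!}.
\]
We compute in $U[t]/(t^{p+1})$, where $T$ is invertible. The identity
$a^ix=\sum_j\binom ij(\ad a)^j(x)\,a^{i-j}$ gives $Tx-XT=t^pw$, where
\[
w:=-\sum_{j=1}^{p-1}\frac{x_j\,a^{p-j}}{(p-j)!}.
\]
Thus $TxT^{-1}=X+t^pw$. Squaring, and using that $w$ is odd, we get
\begin{equation}\label{sq1}
X^2+t^p\,\partial w=0.
\end{equation}

On the other hand, $\phi:=\sum_{j<p}t^j(\ad a)^j/j!$ is an automorphism of the
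Lie superalgebra $k[t]/(t^p)\otimes\g$. Hence, modulo $t^p$, the element
$X=\phi(x)$ lies in the radical of the form attached to $\chi\circ\phi^{-1}$.
Lift $\chi\circ\phi^{-1}$ arbitrarily to $k[t]/(t^{p+1})$. By
Lemma~\ref{lem:family}(1), there is $y\in\g_\ob$ such that $X+t^py$ lies in
the radical of the lifted form. By Lemma~\ref{lem:family}(2), the square of
this element is zero, that is,
\begin{equation}\label{sq2}
X^2+t^p\,\partial y=0.
\end{equation}
By \eqref{sq1} and \eqref{sq2}, the element $w-y$ is a cycle. Its symbol is
$-x_1a^{p-1}/(p-1)!=-a^{p-1}\partial a$. This proves \eqref{strict}.

Now let $v=\partial u\neq0$, with $u$ of least possible degree. If $\gr(u)$
were a cycle, then by \eqref{strict} we could lower the degree of $u$ by
subtracting a cycle. Hence $\partial\gr(u)\neq0$, and so
$\gr(v)=\partial\gr(u)$. This element lies in the ideal of $S(\g)$ generated
by $[x,\g]$. Evaluation at $\chi$ kills $[x,\g_\oa]$ by parity, and it kills
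$[x,\g_\ob]$ because $x\in V_\chi$.
\end{proof}

\subsection{The associated variety of $\ov U$}

We regard $\ov U$ as a $\g$-supermodule by left multiplication. Using
Lemma~\ref{lem:PI}(1), fix a non-zero $f\in Z$ such that $\ov U[f^{-1}]$ has
finite global dimension.

\begin{lem}\label{lem:assoc}
Let $\chi\in\Omega$ and $x\in V_\chi$. If $z\in Z$ annihilates $\ov U_x$, then
$\gr(fz)$ vanishes at $\chi$.
\end{lem}

\begin{proof}
We may assume that $z\neq0$. The ring $R:=\ov U[(fz)^{-1}]$ has finite global
dimension, and $R_x=0$. We thus have an exact sequence of right $R$-modules
\[
0\longrightarrow xR\longrightarrow R\overset{x}{\longrightarrow}xR
\longrightarrow0.
\]
The module $xR$ is its own syzygy, so it is projective. Hence $R=xR\oplus R'$
for a right ideal $R'$ which $x$ maps isomorphically onto $xR$. Consider the
endomorphism of $R$ which is inverse to this isomorphism on $xR$ and is zero on
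$R'$. It is left multiplication by some $h\in R$, and $xh+hx=1$. Replacing $h$
by its odd component, we may assume that $h$ is odd.

Lift $h$ to an odd element $\wt h\in U[(fz)^{-1}]$. The even element
$c:=[x,\wt h]$ is congruent to $1$ modulo a nilpotent ideal, so it is
invertible. It commutes with $x$, since $x^2=0$. Therefore
$[x,\wt hc^{-1}]=1$. Clearing denominators, we see that a power of $fz$ lies in
$[x,U]$. Symbols are multiplicative on $Z$, so Lemma~\ref{lem:symbol} gives
the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Choose $\ell_1,\dots,\ell_s\in\g_\ob^*$ which restrict to a basis of
$V_\chi^*$ for some $\chi\in\Omega$. They then do so for all $\chi$ in a dense
open subset $\Omega'\subseteq\Omega$. For $\alpha\in\mathbb Z_{\geq0}^s$, set
$P_\alpha:=\prod_i\ell_i^{2p\alpha_i}$. There are $\binom{j+s-1}{s-1}$
multi-indices with $|\alpha|=j$, and we have
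\[
K\otimes_Z\Ext_U^{2pj}(\ov U,\ov U)\cong\Ext_Q^{2pj}(\ov Q,\ov Q).
\]
Suppose that the proposition fails. Then, for some $j>0$, the classes
$[P_\alpha]$ with $|\alpha|=j$ become linearly dependent over $K$. So there are
$z_\alpha\in Z$, not all zero, such that
\[
\sum_{|\alpha|=j}z_\alpha[P_\alpha]=0
\quad\text{in }\Ext_U^{2pj}(\ov U,\ov U).
\]

Let $q$ be the largest filtration degree of the $z_\alpha$, and let
$\ov z_\alpha\in S^q(\g_\oa)$ be the image of $z_\alpha$ in degree $q$. Choose
$\chi\in\Omega'$ at which $\gr(f)$ and at least one $\ov z_\alpha$ are
non-zero. Then $\sum_\alpha\ov z_\alpha(\chi)P_\alpha$ restricts to a non-zero
homogeneous polynomial of positive degree on $V_\chi$. Pick $x\in V_\chi$ at
which it does not vanish.

The element $z(x)=\sum_\alpha P_\alpha(x)z_\alpha$ has degree exactly $q$, and
its symbol is non-zero at $\chi$. Hence $\gr(fz(x))$ is non-zero at $\chi$.
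But $z(x)$ annihilates $\ov U_x$ by Lemma~\ref{lem:res}. This contradicts
Lemma~\ref{lem:assoc}.
\end{proof}

\section{The semisimple quotient of the generic fibre}\label{s4}

For an algebra $R$, let $\Com(R)$ be the span of the \emph{ordinary}
commutators $uv-vu$. If $R$ is a superalgebra, this is a graded subspace. The
goal of this section is the following description of $\ov Q$.

\begin{thm}\label{thm:generic}
There are a field extension $L$ of $K$, a Clifford algebra $C_L$ of a
non-degenerate form on $L^r$, and a purely even division algebra $E$ of
dimension $p^m$ over $L$, such that
\[
L\otimes_K\ov Q\cong C_L\otimes_LE
\]
as superalgebras. Moreover, $(\rad Q)_\oa\subseteq\Com(Q)$.
\end{thm}

By an \emph{order} we mean a superalgebra which is free of finite rank over a
complete discrete valuation ring containing $k$. Its \emph{reduction} is its
quotient by a uniformizer of that ring.

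\subsection{Degeneration to a Clifford algebra}

We use the Clifford filtration of $U$, as in \cite{Be,DK}. The resulting
family is a variant of the families of algebras studied in \cite{PS,Zh}.

Let $\ve$ be an even central variable. Let $\wt U$ be the $k[\ve]$-subalgebra
of $U[\ve^{\pm1}]$ generated by the elements $\wt a:=\ve^2a$, for
$a\in\g_\oa$, and $\wt y:=\ve y$, for $y\in\g_\ob$. They satisfy
\[
[\wt a,\wt{a'}]=\ve^2\wt{[a,a']},\qquad
[\wt a,\wt y]=\ve^2\wt{[a,y]},\qquad
[\wt y,\wt{y'}]=\wt{[y,y']}.
\]
The elements
$\zeta_i:=\ve^{2p}z_i=\wt e_i^{\,p}-\ve^{2p-2}\wt{e_i^{[p]}}$ are central in
$\wt U$. By these relations, the monomials \eqref{PBW} in the $\wt e_i$ and
$\wt y_j$ span $\wt U$ over $k[\ve,\zeta_1,\dots,\zeta_m]$. They are linearly
independent, as one sees by inverting $\ve$. Set
\[
\kappa:=k(\zeta_1,\dots,\zeta_m),\quad \OO:=\kappa[[\ve]],\quad
L:=\kappa((\ve)),\quad A:=\OO\otimes_{k[\ve,\zeta_1,\dots,\zeta_m]}\wt U.
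\]
We embed $K$ in $L$ by $z_i\mapsto\ve^{-2p}\zeta_i$. Then $A$ is an order and
$L\otimes_\OO A=L\otimes_KQ$.

The derivations $\ve^{2p}\,\partial/\partial\zeta_i$ of $L$ extend the
derivations $\partial/\partial z_i$ of $K$. Hence $L/K$ is separable, see
\cite[Theorem~26.6]{Mat}, and therefore
\begin{equation}\label{radL}
\rad(L\otimes_KQ)=L\otimes_K\rad Q.
\end{equation}

Let $F$ be the fraction field of $S(\g_\oa)$. We identify $\kappa$ with $F^p$
by $\zeta_i\mapsto e_i^p$, so that $[F:\kappa]=p^m$. The above relations and
basis show that $A/\ve A$ is the Clifford algebra over $F$ of the form
$(y,y')\mapsto[y,y']\in F$ on $F\otimes\g_\ob$. This form has rank $r$.

\begin{lem}\label{lem:split}
We have $A\cong C\otimes_\OO A'$, where $C$ is a Clifford algebra over $\OO$
with anticommuting generators $\psi_1,\dots,\psi_r$ satisfying
$\psi_i^2\in\kappa^\times$, and $A'$ is an order whose reduction is the
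exterior algebra $\Lambda_F(F^s)$.
\end{lem}

\begin{proof}
Choose an orthogonal basis $w_1,\dots,w_{r+s}$ of $F\otimes\g_\ob$ whose last
$s$ vectors span the radical. For $i\leq r$, we have $c_i:=w_i^2\in F^\times$.
Multiplying $w_i$ by $c_i^{(p-1)/2}$ replaces $c_i$ by $c_i^p$. So we may
assume that $c_i\in\kappa^\times$.

Suppose that $r>0$, and let $\psi\in A$ be an odd lift of $w_1$. The element
$c_1^{-1}\psi^2\in1+\ve A$ commutes with $\psi$. The binomial series defines
$\psi_1:=(c_1^{-1}\psi^2)^{-1/2}\psi$, an odd lift of $w_1$ with
$\psi_1^2=c_1$.

The map $\theta(u):=\psi_1\sigma(u)\psi_1^{-1}$ is an involutive automorphism
of $A$, and $\theta(\psi_1)=-\psi_1$. Its fixed algebra $A^\theta$
supercommutes with $\psi_1$. The eigenspace decomposition of $\theta$ gives
\[
A=A^\theta\oplus\psi_1A^\theta\cong\OO[\psi_1]\otimes_\OO A^\theta.
\]
The reduction of $A^\theta$ is $(A/\ve A)^\theta$, which is the Clifford
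algebra over $F$ generated by $w_2,\dots,w_{r+s}$. We now repeat the argument
with $A^\theta$, and stop after $r$ steps.
\end{proof}

\subsection{Orders with Clifford reduction}

We first record the upper bound which will be compared with
Proposition~\ref{prop:growth}.

\begin{lem}\label{lem:upper}
Let $B$ be an order over a ring with uniformizer $\pi$. Assume that $B/\pi B$
is a Clifford algebra of corank $c$ over a finite extension $F$ of the residue
field. Then
\[
\dim\Ext^i_{B[\pi^{-1}]}(N,N)=O(i^{c-1})
\]
for every finite-dimensional $B[\pi^{-1}]$-module $N$.
\end{lem}

\begin{proof}
The algebra $\ov B:=B/\pi B$ is free over the exterior algebra $\Lambda$ on
the radical of the form, and $\ov B/\rad\ov B\cong\ov B\otimes_\Lambda F$. The
terms of the minimal free resolution of $F$ over $\Lambda$ have ranks
$O(i^{c-1})$. For $c=0$, this means that they are eventually zero. Inducing to
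$\ov B$, we get the same bound for the minimal projective resolutions of the
simple $\ov B$-modules. By the horseshoe lemma, it holds for all
finite-dimensional $\ov B$-modules.

Choose a $B$-lattice $N_0$ in $N$. By completeness, $N_0$ has a minimal
projective resolution over $B$. All modules involved are free over the
valuation ring, and $\pi\in\rad B$. So this resolution reduces to a minimal
projective resolution of $N_0/\pi N_0$, and its terms have ranks $O(i^{c-1})$.
It remains to invert $\pi$.
\end{proof}

The next lemma says that the odd generators of $A'$ either generate a
nilpotent ideal, or acquire a non-zero Clifford form after rescaling. Write
\[
R:=A'_\oa,\qquad M:=A'_\ob,\qquad J:=M+M^2.
\]
Here $M^j$ is the span of the products of $j$ elements of $M$. Thus $J$ is the
ideal generated by $M$, and $A'/J=R/M^2$. Let $\OO':=\kappa[[\pi]]$, where
$\pi^2=\ve$, and let $L'$ be its fraction field.

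\begin{lem}\label{lem:dich}
At least one of the following statements holds.
\begin{itemize}
\item[(1)] The ideal $J$ is nilpotent, $M^2\subseteq\Com(A')$, and
$L\otimes_\OO A'/J$ is a division algebra of dimension $p^m$ over $L$.
\item[(2)] We have $s\geq1$, and there is an $\OO'$-order $B'$ with
$B'[\pi^{-1}]=L'\otimes_\OO A'$ whose reduction is the Clifford algebra of a
non-zero form on $F^s$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_s\in M$ lift the generators of $\Lambda_F(F^s)$. By
Nakayama's lemma, $M=\sum_iR\xi_i$. Hence $M^j$ is generated, as a left
$R$-module, by the products of $j$ of the $\xi_i$. The reduction of $A'$ is
supercommutative, so
\begin{equation}\label{comm}
[R,M]\subseteq\ve M,\qquad uv+vu\in\ve R\cap M^2\quad\text{for }u,v\in M.
\end{equation}
The ring $R/M^2$ is finite over $\OO$, and its quotient by $\ve$ is the field
$F$. So each of its non-zero elements is a unit times a power of $\ve$.

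{\bf Case 1.} Suppose that no power of $\ve$ lies in $M^2$.

Then $R/M^2$ is free of rank $p^m$ over $\OO$, and it becomes a division
algebra when $\ve$ is inverted. Also $\ve R\cap M^2=\ve M^2$, so
$uv+vu\in\ve M^2$ for all $u,v\in M$.

It follows that a product of $j$ of the $\xi_i$ is alternating in its factors
modulo $\ve M^j$. Thus $M^{s+1}=\ve M^{s+1}$. By Nakayama's lemma,
$M^{s+1}=0$, and so $J$ is nilpotent. Furthermore, $2uv\equiv uv-vu$ modulo
$\ve M^2$. By Nakayama's lemma again, $M^2$ is spanned by the commutators
$uv-vu$. Hence (1) holds.

{\bf Case 2.} Suppose that $\ve^e\in M^2$, with $e$ minimal.

Then $e\geq1$ and $s\geq1$. The annihilator of $\ve$ in $R/M^2$ is generated
by $\ve^{e-1}$, so
\begin{equation}\label{cap}
\ve R\cap M^2=\ve M^2+\ve^eR.
\end{equation}
Extend scalars to $\OO'$, keeping the letters $R$ and $M$. Set
$N:=\pi^{-e}M$, $N^0:=R$ and $\eta_i:=\pi^{-e}\xi_i$. By the choice of $e$,
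\eqref{comm} and \eqref{cap}, we have
\begin{equation}\label{Nrel}
R\subseteq N^2,\qquad [R,N]\subseteq\ve N,\qquad
uv+vu\in R+\ve N^2\quad\text{for }u,v\in N.
\end{equation}
For $j\geq2$, reordering products of the $\eta_i$ by means of \eqref{Nrel}
gives
\[
N^j=\sum_{i_1<\dots<i_j}R\,\eta_{i_1}\cdots\eta_{i_j}+N^{j-2}+\ve N^j.
\]
By Nakayama's lemma, the last summand may be omitted. Hence the subsuperalgebra
$B':=\sum_{j\geq0}N^j$ is generated over $R$ by the $2^s$ ordered products of
distinct $\eta_i$. It is therefore an order, and
$B'[\pi^{-1}]=L'\otimes_\OO A'$.

Since $M^2=\ve^eN^2\subseteq\pi B'$, the image of $R$ in $B'/\pi B'$ is
$R/(\pi R+M^2)=F$. By \eqref{Nrel}, this image is central, and it contains the
images $\beta_{ij}$ of the elements $\eta_i\eta_j+\eta_j\eta_i$. So
$B'/\pi B'$ is a quotient of the Clifford algebra of the form
$\beta=(\beta_{ij})$ on $F^s$. Both algebras have dimension $2^sp^m$ over
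$\kappa$, and hence they coincide.

If $\beta$ were zero, then $N$ would map into a nilpotent ideal of
$B'/\pi B'$. This is impossible because $1\in N^2$. Hence (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Suppose that Lemma~\ref{lem:dich}(2) holds. Then $C\otimes_\OO B'$ is an order
in $L'\otimes_KQ$ whose reduction is a Clifford algebra over $F$ of corank at
most $s-1$. Apply Lemma~\ref{lem:upper} to the module $L'\otimes_K\ov Q$. As
$\Ext$ commutes with field extension, we obtain
$\dim_K\Ext_Q^i(\ov Q,\ov Q)=O(i^{s-2})$. This contradicts
Proposition~\ref{prop:growth}.

So Lemma~\ref{lem:dich}(1) holds. Put $C_L:=L\otimes_\OO C$ and
$E:=L\otimes_\OO A'/J$. The ideal $C_L\otimes_\OO J$ of $L\otimes_KQ$ is
nilpotent. The quotient by it is $C_L\otimes_LE$, which is semisimple because
$C_L$ is a separable algebra. By \eqref{radL}, we conclude that
\[
L\otimes_K\rad Q=C_L\otimes_\OO J,\qquad L\otimes_K\ov Q\cong C_L\otimes_LE.
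\]

For $I\subseteq\{1,\dots,r\}$, let $\psi_I$ be the ordered product of the
$\psi_i$ with $i\in I$. The even part of $C_L\otimes_\OO J$ is spanned by the
elements $\psi_Iw$, where $w\in J$ has the same parity as $|I|$. If
$I=\varnothing$, then $w\in M^2\subseteq\Com(A')$. If $i\in I$, then
\begin{equation}\label{conj}
\psi_i(\psi_Iw)\psi_i^{-1}=-\psi_Iw,
\end{equation}
so $2\psi_Iw$ is a commutator. Hence $L\otimes_K(\rad Q)_\oa$ lies in
$\Com(L\otimes_KQ)=L\otimes_K\Com(Q)$. This gives the last assertion.
\end{proof}

\section{Dimensions and number of simple supermodules}\label{s5}

\subsection{Comparison of cocentres}\label{s51}

It remains to show that $E$ and $D$ have the same degree. We do this by
comparing the cocentres $\HH_0(R):=R/\Com(R)$.

We use the twisted adjoint action of \cite{ABF}. For this action, $U$ is induced
from $\g_\oa$. Over $\mathbb C$, this fact is due to Sergeev and Gorelik, see
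\cite[Section~3.1]{Go}. Gorelik's argument only needs $2$ to be invertible,
and we include it.

\begin{lem}\label{lem:HH}
For every commutative $Z$-algebra $Z'$, the inclusion $U(\g_\oa)\subseteq U$
induces an isomorphism
\[
\HH_0\bigl(Z'\otimes_ZU(\g_\oa)\bigr)\cong\HH_0(Z'\otimes_ZU)_\oa.
\]
\end{lem}

\begin{proof}
For $a\in\g_\oa$, $y\in\g_\ob$ and $u\in U$, set
\[
\ad'(a)u:=au-ua,\qquad \ad'(y)u:=yu+\sigma(u)y=2yu-[y,u].
\]
This is a $Z$-linear action of $\g$ on $U$. Write $U(\g_\oa)^{\ad}$ for the
adjoint $\g_\oa$-module, and consider the homomorphism of $\g$-supermodules
\[
U\otimes_{U(\g_\oa)}U(\g_\oa)^{\ad}\longrightarrow U,\qquad
v\otimes u\mapsto\ad'(v)u.
\]
For $i_1<\dots<i_j$, it sends $y_{i_1}\cdots y_{i_j}\otimes u$ to
$2^jy_{i_1}\cdots y_{i_j}u$ plus terms of lower degree. By the PBW theorem, it
is bijective. It is $Z$-linear for the action of $Z$ on the second factor, so
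it remains bijective after base change to $Z'$.

Put $R:=Z'\otimes_ZU$ and $R':=Z'\otimes_ZU(\g_\oa)$. Taking $\g$-coinvariants,
we obtain
\[
R'/[\g_\oa,R']\cong R/\ad'(\g)R,
\]
and both sides are purely even. In any algebra, the commutators with a set of
generators span all commutators. Thus $[\g_\oa,R']=\Com(R')$. Likewise,
$\Com(R)_\oa$ is spanned by the elements $au-ua$ with $u$ even and $yu-uy$
with $u$ odd. These elements also span the even part of $\ad'(\g)R$.
\end{proof}

\subsection{The maximal dimension}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\g$ be a finite-dimensional Lie superalgebra over an algebraically closed
field of characteristic $p>2$. Then
\[
\MM(\g)=2^{\lceil r(\g)/2\rceil}\,\MM(\g_\oa).
\]
If $\g$ is restricted, then, for $\chi$ in a dense open subset of $\g_\oa^*$,
all simple $U_\chi(\g)$-supermodules have this dimension.
\end{thm}

\begin{proof}
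By Lemma~\ref{lem:env}, we may assume that $\g$ is restricted. By
Lemma~\ref{lem:PI}(2), we have $\MM(\g_\oa)=\deg D$. Let $L$, $C_L$ and $E$ be
as in the proof of Theorem~\ref{thm:generic}.

The space $\HH_0(C_L)_\oa$ is one-dimensional. Indeed, every even monomial
$\psi_I\neq1$ is a commutator, by \eqref{conj} with $w=1$. The element $1$ is
not a sum of commutators, because its trace in the regular representation is
$2^r\neq0$.

Since $E$ is purely even, $C_L\otimes_LE$ is an ordinary tensor product, and
its cocentre is $\HH_0(C_L)\otimes_L\HH_0(E)$. The two assertions of
Theorem~\ref{thm:generic}, followed by Lemma~\ref{lem:HH} for $Z'=K$, give
\[
\dim_L\HH_0(E)=\dim_K\HH_0(\ov Q)_\oa=\dim_K\HH_0(Q)_\oa=\dim_K\HH_0(D).
\]
The cocentre of a finite-dimensional simple algebra is one-dimensional over
its centre. So the outer terms equal $p^m/(\deg E)^2$ and $p^m/(\deg D)^2$.
Therefore $\deg E=\MM(\g_\oa)$.

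Simple $\g$-supermodules are the same as simple modules over the skew group
algebra $\ov U\rtimes\mathbb Z_2$, where the generator of $\mathbb Z_2$ acts
by $\sigma$. The generic fibre $\ov Q\rtimes\mathbb Z_2$ of this algebra is
semisimple, and
\[
L\otimes_K(\ov Q\rtimes\mathbb Z_2)\cong(C_L\rtimes\mathbb Z_2)\otimes_LE.
\]
The generator of $\mathbb Z_2$ anticommutes with the $\psi_i$. Hence, as an
ungraded algebra, $C_L\rtimes\mathbb Z_2$ is the Clifford algebra of a
non-degenerate form of rank $r+1$. After extension to an algebraic closure of
$L$, its simple modules have dimension $2^{\lceil r/2\rceil}$, and those of $E$
have dimension $\deg E$.

Consequently, every simple factor of $\ov Q\rtimes\mathbb Z_2$ has degree
$2^{\lceil r/2\rceil}\MM(\g_\oa)$. Both claims follow from
Lemma~\ref{lem:PI}(2), applied to $\ov U\rtimes\mathbb Z_2$.
\end{proof}

\begin{cor}\label{cor:shu}
Let $\g$ be a finite-dimensional restricted Lie superalgebra. Then
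\eqref{SKW} holds for $\g$ if and only if \eqref{KW} holds for $\g_\oa$. In
particular, \eqref{SKW} holds in each of the following cases.
\begin{itemize}
\item[(1)] The Lie algebra $\g_\oa$ is completely solvable.
\item[(2)] Some $\chi\in\g_\oa^*$ has toral stabilizer in $\g_\oa$.
\item[(3)] The Lie algebra $\g_\oa$ is a restricted subalgebra of
$\mf{gl}(d)$ and $p>p_0(d)$, where the bound $p_0(d)$ depends only on $d$.
\end{itemize}
\end{cor}

\begin{proof}
The functions $b_0$ and $b_1$ attain their maxima, $m-\ind\g_\oa$ and $r$, on
dense open subsets of $\g_\oa^*$. These subsets meet, so the right-hand side
of \eqref{SKW} equals $2^{\lceil r/2\rceil}p^{(m-\ind\g_\oa)/2}$. The
equivalence now follows from Theorem~\ref{thm:main}. In the three listed
cases, \eqref{KW} holds for $\g_\oa$ by \cite{WK}, \cite[Section~4]{PS} and
\cite[Theorem~1.1]{MST}, respectively.
\end{proof}

The preprint \cite[Theorem~D]{Shi} proves \eqref{KW} for restricted Lie
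algebras of dimension less than $p$. Combined with it,
Corollary~\ref{cor:shu} gives \eqref{SKW} whenever $p>\dim\g_\oa$, whatever
the dimension of $\g_\ob$.

\subsection{The number of simple supermodules}

Lemma~\ref{lem:HH} also applies at special $p$-characters. Together with
Brauer's method of counting simple modules, it gives the following.

\begin{thm}\label{thm:count}
Let $\g$ be restricted and let $\chi\in\g_\oa^*$ be arbitrary. The number of
simple $U_\chi(\g)$-supermodules, up to isomorphism and parity change, equals
the number of simple $U_\chi(\g_\oa)$-modules, up to isomorphism.
\end{thm}

\begin{proof}
Let $R$ be a finite-dimensional superalgebra over $k$. The $p$-th power
induces a parity-preserving semilinear endomorphism of $\HH_0(R)$, see
\cite[\S7]{La}. Let $\mathcal N$ be the subspace killed by some power of it.
This endomorphism is nilpotent on the image of $\rad R$. It is injective on
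$\HH_0(R/\rad R)$, since $\operatorname{tr}(u^p)=\operatorname{tr}(u)^p$ for
matrices. Hence
\[
\HH_0(R)/\mathcal N\cong\HH_0(R/\rad R).
\]
The right-hand side has a basis indexed by the matrix factors of $R/\rad R$,
given by idempotents of rank one. The automorphism $\sigma$ permutes this
basis. So $\dim(\HH_0(R)/\mathcal N)_\oa$ is the number of $\sigma$-orbits of
matrix factors. These orbits correspond to the simple superalgebra factors of
$R/\rad R$, and each such factor has one simple supermodule up to parity
change.

Now apply Lemma~\ref{lem:HH} with $Z'=k$, where $z_i$ acts as $\chi(e_i)^p$.
The isomorphism $\HH_0(U_\chi(\g_\oa))\cong\HH_0(U_\chi(\g))_\oa$ is induced by
an algebra homomorphism, so it commutes with $p$-th powers. The two counts
therefore agree.
\end{proof}

\section{Examples: reductive even parts and truncated currents}\label{s6}

\subsection{Example I: reductive even part}

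Let $G$ be a connected reductive group with maximal torus $T$ and root system
$\Phi$, and put $\mf t:=\operatorname{Lie}T$. Assume that
$\g_\oa=\operatorname{Lie}G$ and that the adjoint action of $\g_\oa$ on $\g$
comes from an action of $G$ by automorphisms, extending its adjoint action on
$\g_\oa$. We view $\mf t^*$ as the space of $T$-invariant forms on $\g_\oa$.

Since $p$ is odd, all coroots are non-zero in $\mf t$. If $\chi\in\mf t^*$
vanishes on none of them, then its stabilizer in $\g_\oa$ is $\mf t$. The map
$G\times\mf t^*\to\g_\oa^*$ then has surjective differential at $(1,\chi)$, so
it is dominant. Hence $\ind\g_\oa=\dim\mf t$, and $r$ is the rank of $B_\chi$
for generic $\chi\in\mf t^*$. By Corollary~\ref{cor:shu}(2),
\[
\MM(\g)=2^{\lceil r/2\rceil}\,p^{|\Phi|/2}.
\]
This holds for all odd $p$, and no invariant bilinear form on $\g$ is needed.

For $\g=\mf{pe}(n)$, the odd roots are $\pm(\epsilon_i+\epsilon_j)$, for
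$i<j$, and $2\epsilon_i$. For generic $\chi\in\mf t^*$, the form $B_\chi$ pairs
opposite odd root spaces non-degenerately. So $V_\chi$ is spanned by the root
vectors of the roots $2\epsilon_i$. The last of these roots is the one used in
\cite[Subsection~6.2]{CM}. We get $r=n(n-1)$, and we recover the value
$\MM(\mf{pe}(n))=(2p)^{n(n-1)/2}$ found in \cite{RSYZ}.

\subsection{Example II: truncated current superalgebras}

Let $\g$ be restricted and let $R:=k[t]/(t^l)$. Every linear form on
$R\otimes\g_\oa$ is the coefficient of $t^{l-1}$ in a unique
$\wt\chi\in R\otimes\g_\oa^*$. The radical of the associated $k$-valued form on
$R\otimes\g_\ob$ is $V_{\wt\chi}$. By Lemma~\ref{lem:family}(1), we have
$r(R\otimes\g)=l\,r(\g)$. Theorem~\ref{thm:main} therefore gives
\[
\MM(R\otimes\g)=2^{\lceil l\,r(\g)/2\rceil}\,\MM(R\otimes\g_\oa).
\]
The same argument with minors shows that
$\ind(R\otimes\g_\oa)=l\ind\g_\oa$. The algebra $R\otimes\mf{gl}(n)$ is a
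restricted subalgebra of $\mf{gl}(ln)$. So, for $p>p_0(ln)$,
Corollary~\ref{cor:shu}(3) yields
\[
\MM\bigl(k[t]/(t^l)\otimes\mf{pe}(n)\bigr)=(2p)^{ln(n-1)/2}.
\]

\end{document}
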